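\documentclass[12pt]{iopart}

\newcommand{\PrYSO}{Pr$^{3+}$:Y$_2$SiO$_5$}
\newcommand{\gh}{g^{(2)}_{h}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Heralded single photons beyond the linear rate--antibunching trade-off]{Telecom heralded single photons beyond the linear trade-off between rate and antibunching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The antibunching parameter $\gh$ of a heralded down-conversion source grows linearly with the heralding probability $P$, because lost idler photons hide multi-pair events. We show theoretically that this law holds for every measurement on the idler, but can be broken without multiplexing. If part of the signal is measured jointly with the idler, $\gh$ falls as $P^{\alpha}$ with $\alpha>1$, at fixed pump power, loss and heralding efficiency. For a herald arm of efficiency $\eta$, we prove that the supremum of $\alpha$ over all fixed Gaussian sources and all heralding measurements is $\max\{1,\eta/(1-\eta)\}$. For $\eta=90$~\% and a heralding efficiency of 50~\%, an ideal joint measurement gives $\gh=1.2\cdot10^{-6}$ at $P=3.3\cdot10^{-4}$, which is 60 times below the limit for idler heralding. Exponents above one are also reached with only a local oscillator and an inefficient photon counter, for every $\eta$ above the sharp threshold of 50~\%.
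\end{abstract}
\pacs{42.65.Lm, 42.50.Dv}

\noindent{\it Keywords\/}: heralded single photons, cavity enhanced SPDC, antibunching, photon loss, Gaussian states

\maketitle

\section{Introduction}
Spontaneous parametric down conversion (SPDC) produces photons in pairs, so that one of them (the idler) can announce the other (the signal). Inside a resonator the process can be made as narrow as an atomic line. With a telecom idler and a signal resonant with a quantum memory, such a source is a building block for quantum repeaters \cite{Simon2007}.

Riel\"ander \textit{et al} \cite{Rielander2016} built a source of this kind for \PrYSO{} memories, with 3~MHz wide photons at 606~nm heralded at 1436~nm. They measured a heralding efficiency of 28~\% and a heralded autocorrelation $\gh=0.035(2)$ at 1~mW of pump power. Their best value, 0.010(4), required a lower rate, since $\gh$ and the rate were both about proportional to the pump power. Spin-wave storage followed \cite{Seri2017}, most recently with spin rephasing and input photons with $\gh=0.025(10)$ \cite{Rodriguez2026}. At a larger bandwidth of 168~MHz, a monolithic cavity has reached a heralding efficiency of 70~\% \cite{Barcons2026}.

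The proportionality between $\gh$ and the rate has survived this progress. Photon-number-resolving detectors reduce the slope by an amount limited by the idler loss \cite{Christ2012,Sempere2021,Davis2021,Stasi2022}, for example by 27~\% in \cite{Stasi2022}. Multiplexing $N$ sources or time bins reduces it by up to a factor $N$ \cite{Migdall2002,Kaneda2019}. For general Gaussian sources, the stellar decomposition bounds the quality of states heralded in the presence of loss \cite{Motamedi2025}. The probability of a given counting pattern has also been optimized, and with lossy detectors it can be traded against fidelity \cite{Fiurasek2025,Kuchar2026}. We know of no earlier scheme that changes the linear scaling itself with a fixed Gaussian source and a lossy herald.

In this paper we give such schemes and determine the best possible scaling. A herald arm that is more than 50~\% efficient allows $\gh$ to vanish as a higher power of the heralding probability. At or below 50~\%, no fixed Gaussian source allows this. The work is theoretical, and all new numbers are evaluations of closed formulas.

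We begin with the model of the source and the limit for heralding on the idler alone. We then calculate the heralding efficiency, probability and autocorrelation when part of the signal is sent to the herald. A version that needs only standard detectors follows. Finally we prove the matching limit for all Gaussian sources.

\section{Source}\label{sec:source}
We consider one signal and one idler mode of a doubly resonant cavity, pumped by a pulse much shorter than the cavity lifetime. The pulse creates a two-mode squeezed vacuum with mean pair number $\bar n$. Each mode then rings down into a single wave packet with the cavity linewidth, and all losses act as beam splitters.

The idler reaches the heralding station with efficiency $0<\eta<1$, which includes the escape from the cavity. We add a beam splitter that taps a fraction $T<1$ of the signal towards the same station. A fraction $t=\eta T$ of the signal arrives there. A fraction $\eta_s(1-T)$ reaches the memory, where $\eta_s$ is the efficiency of the signal arm. We write
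\begin{equation}
p=1-t,\qquad q=1-\eta,\qquad h=\frac{\eta_s(1-T)}{1-\eta T}. \label{eq:h}
\end{equation}
The signal light that does not arrive at the station forms one mode $f$, of which the memory receives the fraction $h$. The lost idler light forms a mode $b$. Numerical examples and conditions on $h$ are quoted for $\eta_s=1$.

A herald is an outcome $0\leq\Pi\leq1$ of a measurement on the light that arrives at the station. Its probability per pulse is $P$. With $n$ the number of photons delivered after a herald, the figures of merit are
\begin{equation}
\eta_H=\av{n},\qquad \gh=\frac{\av{n(n-1)}}{\av{n}^2}.
\end{equation}
For small $\gh$, $\eta_H$ is the usual heralding efficiency. Loss does not change $\gh$, so we may evaluate it on the mode $f$.

We say that a fixed source \emph{attains the exponent} $\alpha$ if it has a sequence of heralds with $P\to0$, with $\eta_H$ bounded away from zero, and with $\gh\leq P^{\alpha-o(1)}$. Heralds can be discarded at random, so a lower bound on $P$ suffices to establish an exponent.

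We use two standard facts about remote state preparation \cite{HJW1993}. Let $\sum_k\sqrt{\rho_k}\ket{k}\ket{k'}$ be the Schmidt decomposition between unmeasured and measured modes, and let $\rho$ be the reduced state of the former. First, the unnormalized heralded state $\omega$ obeys
\begin{equation}
0\leq\omega\leq\rho,\qquad \Tr\omega=P, \label{eq:dom}
\end{equation}
because $\rho-\omega$ belongs to the outcome $1-\Pi$. Second, any finite superposition $\ket{\phi}=\sum_k\phi_k\ket{k}$ is heralded by projecting onto the normalized vector along $\sum_k\phi_k^*\rho_k^{-1/2}\ket{k'}$. The probability of this herald is
\begin{equation}
P=\frac{\sum_k|\phi_k|^2}{\sum_k|\phi_k|^2/\rho_k}. \label{eq:steer}
\end{equation}

\section{Auto-correlation with idler heralding}\label{sec:idler}
We first fix the benchmark. Consider $N$ independent pair sources without a tap, each with any number of Schmidt modes and any pump power. The idlers pass the loss $\eta$ and are measured in any way. Depending on the outcome, a switch selects one signal pulse, whose loss is the same for all its modes. Then
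\begin{equation}
\gh\geq\frac{2(1-\eta)P}{N\eta+4(1-\eta)P}. \label{eq:linear}
\end{equation}
The proof is in \ref{apdx:linear}. For $N=1$ and small $P$, the bound is approached by a source with many modes and a number-resolving detector. A single-mode source gives twice this value.

Hence no idler detector and no fixed amount of multiplexing can remove the linear law. To beat (\ref{eq:linear}) with $N=1$ is to beat every such idler-heralded source with the same $\eta$.

\section{Heralding efficiency and probability with a tapped signal}\label{sec:tap}
The dominant error is a double pair that loses one idler. It leaves two photons in $f$ and one in $b$, while the station receives one idler. With a tap, a triple pair can leave exactly the same photons in $f$ and $b$, while the station receives two idlers and one signal photon. Projecting onto a superposition of the two patterns lets these errors cancel. We now carry out such a cancellation to any order and at any pump power.

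The state $\rho$ of $f$ and $b$ is Gaussian, with $\av{f^\dagger f}=p\bar n$, $\av{b^\dagger b}=q\bar n$ and $\av{fb}=\sqrt{pq\bar n(\bar n+1)}$. We define
\begin{eqnarray}
Y=1+(p+q)\bar n,\qquad Y'=1+(t+\eta)\bar n,\nonumber\\
Z=\sqrt{Y^2-4pq\bar n(\bar n+1)},\nonumber\\
\tau=\frac{Y-Z}{Y+Z},\qquad \tau'=\frac{Y'-Z}{Y'+Z}. \label{eq:tau}
\end{eqnarray}
As shown in \ref{apdx:modes}, both $\tau$ and $\tau'$ lie in $(0,1)$, and $\rho$ is a product of thermal states of two modes $A$ and $B$ with
\begin{equation}
f=\frac{A+\sqrt{\tau}B^\dagger}{\sqrt{1-\tau}},\qquad b=\frac{B+\sqrt{\tau}A^\dagger}{\sqrt{1-\tau}}. \label{eq:bog}
\end{equation}
Their occupations are $n_{A,B}=[Z-1\pm(p-q)\bar n]/2$. The number states $\ket{j,k}$ of $A$ and $B$ have the weights $(1-\nu_A)(1-\nu_B)\nu_A^j\nu_B^k$, where $\nu_{A,B}=n_{A,B}/(1+n_{A,B})$ and
\begin{equation}
\nu_A\nu_B=\tau\tau'. \label{eq:product}
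\end{equation}

For an integer $m\geq0$ we herald the state
\begin{equation}
\ket{\phi_m}=\sum_{k=0}^{m}\sqrt{k+1}\,(-\sqrt{\tau})^k\,\ket{k+1,k}. \label{eq:phi}
\end{equation}
Its squared norm is $S_m(\tau)$, where $S_m(x)=\sum_{k=0}^m(k+1)x^k$. Equations (\ref{eq:steer}) and (\ref{eq:product}) give the heralding probability
\begin{equation}
P=(1-\nu_A)(1-\nu_B)\,\nu_A\,\frac{S_m(\tau)}{S_m(1/\tau')}. \label{eq:P}
\end{equation}
The operator $f^\dagger f-b^\dagger b=A^\dagger A-B^\dagger B$ equals one on $\ket{\phi_m}$. The mode $f$ therefore always contains a photon, and
\begin{equation}
\eta_H\geq h\qquad\mbox{for every }m.
\end{equation}
By (\ref{eq:h}), $h$ can be much larger than the transmission $1-T$ of the tap, because the tapped port is monitored. The same effect underlies noiseless attenuation \cite{Micuda2012}.

\section{Heralded narrow-band single-photon source}\label{sec:g2}
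We next calculate the autocorrelation. Applying $F=A+\sqrt{\tau}B^\dagger\propto f$ to (\ref{eq:phi}) gives
\begin{eqnarray}
\fl F\ket{\phi_m}=\sum_{k=0}^m(-\sqrt\tau)^k\ket{k,k}-(m+1)(-\sqrt\tau)^{m+1}\ket{m+1,m+1},\nonumber\\
\fl F^2\ket{\phi_m}=-(m+2)\sqrt{m+1}\,(-\sqrt\tau)^{m+1}\ket{m,m+1}\nonumber\\
+(m+1)\sqrt{m+2}\,(-\sqrt\tau)^{m+2}\ket{m+1,m+2}.\nonumber
\end{eqnarray}
Only two boundary terms survive in the two-photon amplitude. From $\gh=\|F^2\phi_m\|^2\|\phi_m\|^2/\|F\phi_m\|^4$ we obtain the exact result
\begin{equation}
\fl \gh=\frac{(m+1)(m+2)\,[m+2+(m+1)\tau]\,\tau^{m+1}\,S_m(\tau)}{\left[\sum_{k=0}^m\tau^k+(m+1)^2\tau^{m+1}\right]^2}\leq2(m+2)^3\tau^{m+1}. \label{eq:g}
\end{equation}
The inequality uses $S_m(\tau)\leq(\sum_{k=0}^m\tau^k)^2$.

Up to factors polynomial in $m$, $\gh$ decays as $\tau^m$ and $P$ as $\tau'^m$. \emph{The tapped pair source therefore attains the exponent}
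\begin{equation}
\alpha=\frac{\ln\tau}{\ln\tau'},\qquad\mbox{with}\quad \alpha>1\ \Longleftrightarrow\ t+\eta>1. \label{eq:alpha}
\end{equation}
The equivalence holds at every pump power, since $\tau<\tau'$ exactly when $Y<Y'$. In terms of the heralding efficiency it reads
\begin{equation}
h<1-\left(\frac{1-\eta}{\eta}\right)^2 .
\end{equation}
This allows up to 93~\% for $\eta=0.8$ and up to 98~\% for $\eta=0.9$. For $\bar n\to\infty$ we have $\tau\to q/p$ and $\tau'\to t/\eta$, so that
\begin{equation}
\lim_{T\to1}\ \lim_{\bar n\to\infty}\alpha=\lim_{t\to\eta}\frac{\ln(q/p)}{\ln(t/\eta)}=\frac{\eta}{1-\eta}. \label{eq:limit}
\end{equation}
The heralding efficiency is positive for each $T<1$, but tends to zero in this limit.

Table~\ref{tab:example} shows that the advantage already appears at low orders. A conventional source could have twice the heralding efficiency of this example. A comparison at equal numbers of delivered photons therefore halves the last column.

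\begin{table}[htb]
\centering
\begin{tabular}{c|c|c|c|c}
$m$&$P$, Eq.~(\ref{eq:P})&$\gh$, Eq.~(\ref{eq:g})&idler limit, Eq.~(\ref{eq:linear})&improvement\\
\hline
1&$1.8\cdot10^{-2}$&$9.8\cdot10^{-3}$&$3.9\cdot10^{-3}$&0.4\\
2&$4.1\cdot10^{-3}$&$6.1\cdot10^{-4}$&$9.2\cdot10^{-4}$&1.5\\
3&$1.1\cdot10^{-3}$&$2.9\cdot10^{-5}$&$2.5\cdot10^{-4}$&8.5\\
4&$3.3\cdot10^{-4}$&$1.2\cdot10^{-6}$&$7.3\cdot10^{-5}$&60\\
5&$1.0\cdot10^{-4}$&$4.6\cdot10^{-8}$&$2.3\cdot10^{-5}$&490
\end{tabular}
\caption{Tapped pair source with $\eta=0.9$, $T=10/11$ and $\bar n=1$, which gives $h=0.5$, $\tau=0.02317$, $\tau'=0.3791$ and $\alpha=3.88$. The idler limit is evaluated for $N=1$ at the same $P$ and $\eta$.}
\label{tab:example}
\end{table}

The derivation of (\ref{eq:alpha}) holds for any $0<t<1$, so the two wavelengths may have different losses. The nominal escape efficiencies in \cite{Rielander2016} are 74~\% for the idler and 56~\% for the signal. With $T=0.69$ and no further loss, they give $t+\eta=1.13$ and $h=0.28$. The cavity itself is thus above the threshold, although the filters and detectors of that experiment are far below it.

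\section{Heralding with inefficient photon counters}\label{sec:LO}
The projection used so far is coherent across two wavelengths, and we treated it as ideal after the loss. We now show that superlinear scaling does not depend on such a device. In this section $\eta$ includes the quantum efficiency of the detectors. This is allowed because uniform loss commutes with beam splitters and only rescales displacements.

Let the cavity emit a single-mode squeezed vacuum at the telecom wavelength. A partial frequency conversion to the memory wavelength acts as the tap, and the unconverted fraction $T$ goes to the station. Conversion of squeezed vacuum from the telecom band to the visible has been demonstrated \cite{Vollmer2014}. The parameters $t$, $p$ and $h$ keep their meaning.

With $0<\lambda<1$, the squeezed vacuum is a superposition of coherent states on a line \cite{Janszky1990},
\begin{equation}
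\fl (1-\lambda^2)^{1/4}\rme^{\lambda a^{\dagger2}/2}\ket{0}=(1-\lambda^2)^{1/4}\,\mathrm{E}\left[\rme^{\sqrt{\lambda}\,x\,a^\dagger}\right]\ket{0}, \label{eq:line}
\end{equation}
where $\mathrm{E}$ averages over a standard normal variable $x$. Detecting a photon after a displacement multiplies the integrand by a linear factor $x-x_j$. This is the state engineering method of Fiur\'a\v{s}ek, Garc\'ia-Patr\'on and Cerf \cite{Fiurasek2005}. What we add is a choice of displacements, and the balance between error and probability that follows from it.

For $M=2m+1$, let $x_1,\ldots,x_M$ be the zeros of the monic polynomial
\begin{equation}
u(x)=(-2)^m\,m!\;x\,L_m^{(3/2)}(x^2/2), \label{eq:u}
\end{equation}
where $L_m^{(3/2)}$ is a Laguerre polynomial. These zeros are real. We use them in two receivers.

The \emph{static} receiver splits its input equally among $M$ number-resolving detectors. The field at detector $j$ is displaced by $-\sqrt{\lambda t/M}\,x_j$, referred to a point after the loss. The herald is exactly one count in each detector.

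The \emph{adaptive} receiver has one time-resolving detector, and its local oscillator is updated after each count, as in the Dolinar receiver \cite{Dolinar1973}. We measure time by the fraction $v\in[0,t]$ of the source mode that has been detected, and fix $t_1<t$. The local oscillator has the amplitude density $-\sqrt{\lambda}\,z(v)$. We set $z=x_j$ while waiting for the $j$th count, and $z=0$ from the $M$th count until $t_1$. After $t_1$, $z$ takes the constant value that makes $\int_0^tz\,\rmd v=0$. The herald is exactly $M$ counts, all before $t_1$. The feedback acts neither on the source nor on the signal.

In \ref{apdx:LO} we show that both receivers herald the same state of $f$. It contains one photon, or at least $M+2$ photons, and nothing else. Hence $\eta_H\geq h$. With $\mu=\lambda(1-t)$, the appendix gives
\begin{equation}
\fl \gh\leq\frac{3(m+1)^2(m+2)^2}{(1-\mu)^4}\left(\frac{\mu}{1-\mu}\right)^{M+1},\qquad P\geq\frac{c\,\beta^M}{m+1}. \label{eq:LO}
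\end{equation}
Here $c>0$ does not depend on $M$, and
\begin{equation}
\beta_{\rm static}=\lambda t\,\rme^{-1-\lambda t},\qquad \beta_{\rm adaptive}=\lambda t_1\rme^{-\lambda t_1}.
\end{equation}
\emph{For $\mu<1/2$ the receivers therefore attain the exponent}
\begin{equation}
\alpha=\frac{\ln[\mu/(1-\mu)]}{\ln\beta}. \label{eq:alphaLO}
\end{equation}

For sufficiently small fixed $\lambda$, the static exponent exceeds one if $t>\rme/(1+\rme)\approx0.731$. The adaptive exponent does so if $t>1/2$ and $t_1$ is close to $t$. Since $t=\eta T$, \emph{superlinear scaling with inefficient counters is possible for every $\eta>1/2$.}

In this regime $P/\gh$ grows exponentially with the number $M$ of counts. By (\ref{eq:linear}), it grows at most linearly with the number of multiplexed sources. Three static detectors already beat the idler limit at very high $\eta$. For $M=3$ and $\lambda\to0$ we find $\gh/P\to(2025/8)(p/t)^3$. At $\eta=0.98$ and $h=0.5$ this is 0.017, against 0.041 from (\ref{eq:linear}).

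\section{Limit for all Gaussian sources}\label{sec:converse}
More squeezers, displacements or interferometers cannot improve on (\ref{eq:limit}), as we now prove.

\emph{Fix a Gaussian state of finitely many signal and herald modes, and let each herald mode pass a loss with transmission at most $\eta$. For every $\alpha>\max\{1,\eta/(1-\eta)\}$ there is a constant $c>0$ such that every herald with $\eta_H>0$ satisfies}
\begin{equation}
\gh\geq c\,P^{\alpha}. \label{eq:converse}
\end{equation}

We first make the loss uniform. Purify the source with additional modes, and send every mode, including the signal, through a beam splitter of transmission $\eta$. The herald is a measurement on some of the transmitted modes, with any excess loss absorbed in $\Pi$. Let $\rho$ and $\omega$ be the unconditional and the heralded state of all reflected modes. They obey (\ref{eq:dom}).

A pure Gaussian state consists of independent squeezed vacua followed by an interferometer and displacements \cite{Weedbrook2012}, and uniform loss commutes with the interferometer. In suitable displaced modes $a_j$, the state $\rho$ is thus a product of squeezed vacua attenuated to the fraction $1-\eta$. Unsqueezed modes are in vacuum in $\rho$, hence also in $\omega$, and we drop them. Each remaining factor is a squeezed thermal state,
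\begin{equation}
\rho=\bigotimes_j(1-\nu_j)\nu_j^{A_j^\dagger A_j},\qquad a_j=A_j\cosh\xi_j+A_j^\dagger\sinh\xi_j,
\end{equation}
with $0<\nu_j<1$ and $\xi_j>0$. Choose $\max\{\eta,1/2\}<\theta<\gamma<1$. In \ref{apdx:lemma} we show that
\begin{equation}
\nu_j^{\theta}<\tanh\xi_j . \label{eq:lemma}
\end{equation}

The reflected part of a signal mode has the form $s=s_0+\sum_jc_ja_j$, with a constant $s_0$. If all $c_j$ vanish for every signal mode, the signal is coherent and $\gh=1$. Otherwise we pick a mode for which they do not all vanish. Because $\gh\geq1-1/\av{n}$, either $\gh>1/2$, and there is nothing to prove, or $\av{n}\leq2$. In the latter case
\begin{equation}
G\equiv\Tr(s^2\omega s^{\dagger2})\leq P\av{n(n-1)}\leq4P\gh. \label{eq:G}
\end{equation}

The central step is that conjugation with $\rho^{\theta/2}$ makes $s$ behave like a creation operator:
\begin{equation}
\fl s_\theta\equiv\rho^{-\theta/2}s\rho^{\theta/2}=s_0+\sum_jc_j\left(\nu_j^{\theta/2}A_j\cosh\xi_j+\nu_j^{-\theta/2}A_j^\dagger\sinh\xi_j\right).
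\end{equation}
Indeed, (\ref{eq:lemma}) implies
\begin{equation}
s_\theta^\dagger s_\theta\geq[s_\theta^\dagger,s_\theta]=\sum_j|c_j|^2\left(\nu_j^{-\theta}\sinh^2\xi_j-\nu_j^{\theta}\cosh^2\xi_j\right)\equiv\kappa>0. \label{eq:kappa}
\end{equation}
The operator $\omega_\theta=\rho^{-\theta/2}\omega\rho^{-\theta/2}$ satisfies $0\leq\omega_\theta\leq\rho^{1-\theta}$, so all its moments are finite. Moreover $\Tr\omega_\theta\geq P$, since $\rho\leq1$. Using (\ref{eq:kappa}) twice gives
\begin{equation}
\kappa^2P\leq\Tr(s_\theta^2\omega_\theta s_\theta^{\dagger2})=\Tr(\rho^{-\theta}s^2\omega s^{\dagger2}).
\end{equation}
We apply H\"older's inequality to the diagonal elements of $s^2\omega s^{\dagger2}$ in the eigenbasis of $\rho$, and then use $\omega\leq\rho$:
\begin{equation}
\kappa^2P\leq G^{1-\theta/\gamma}\,C^{\theta/\gamma},\qquad C=\Tr(\rho^{-\gamma}s^2\rho s^{\dagger2}).
\end{equation}
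The constant $C=\Tr(s_\gamma^2\rho^{1-\gamma}s_\gamma^{\dagger2})$ is finite because $\gamma<1$, and it does not depend on the herald. With (\ref{eq:G}) we obtain $\gh\geq cP^{\theta/(\gamma-\theta)}$. Taking $\theta$ close to $\max\{\eta,1/2\}$ and $\gamma$ close to 1 proves (\ref{eq:converse}).

For $\eta>1/2$, the tapped pair source approaches this limit by (\ref{eq:limit}). For $\eta\leq1/2$ it does so for $\bar n\to0$, where $\tau\simeq pq\bar n$, $\tau'\simeq t\eta\bar n$ and $\alpha\to1$. \emph{The supremum of the attainable exponents over all Gaussian sources and all heralding measurements is therefore}
\begin{equation}
\alpha_{\rm opt}(\eta)=\max\left\{1,\frac{\eta}{1-\eta}\right\}. \label{eq:opt}
\end{equation}
Table~\ref{tab:summary} collects the results.

\begin{table}[htb]
\centering
\begin{tabular}{l|c|c|c}
&\multicolumn{2}{c|}{superlinear scaling for}&exponent at\\
&$\eta$ above&$h$ below&$\eta=0.9$, $h=0.5$\\
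\hline
idler heralding, fixed $N$&never&never&1\\
static receiver&0.731&$1-\rme q/\eta$&1.11 ($\lambda=0.1$)\\
adaptive receiver&1/2&$1-q/\eta$&1.76 ($\lambda=0.5$)\\
joint projection&1/2&$1-(q/\eta)^2$&3.88 ($\bar n=1$)\\
any fixed Gaussian source&1/2 (necessary)&&$\leq9$
\end{tabular}
\caption{Conditions for superlinear scaling and examples of exponents, with $q=1-\eta$. In the first row $P$ is varied through the pump power. For the adaptive receiver $t_1$ is taken close to $t$.}
\label{tab:summary}
\end{table}

\section{Conclusion}
The linear relation between $\gh$ and the rate of SPDC sources follows from heralding on the idler alone, and is not a general property of Gaussian light. Once the herald arm is more than 50~\% efficient, multi-pair errors can be cancelled to any order at constant heralding efficiency, and they fall faster than the heralding probability. The optimal exponent is then $\eta/(1-\eta)$. It is approached by a non-degenerate pair source with one additional beam splitter.

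These results improve the scaling law and do not constitute a measured record. We have no low-loss implementation of the projection behind table~\ref{tab:example}. The receivers of section~\ref{sec:LO} use standard components, but at $\eta=0.9$ our bounds for them cross the idler limit only at probabilities too small to be useful. Dark counts, phase noise, mode mismatch, conversion noise, dead time and feedback delay are not modelled, and they will limit the usable order. Finally, the constant in (\ref{eq:converse}) depends on the source, so that bound does not cover sources that change as $P\to0$. The main open problem for quantum memory applications is a practical receiver that comes close to table~\ref{tab:example}.

\appendix
\section{Limit for idler heralding}\label{apdx:linear}
Let the heralded light be a mixture of components with probabilities $P_i$, mean photon numbers $n_i$ and autocorrelations $g_i$, where $\sum_iP_i=P$. The Cauchy--Schwarz inequality gives $(\sum_iP_in_i)^2\leq(\sum_iP_ig_in_i^2)(\sum_iP_i/g_i)$, that is
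\begin{equation}
\frac{P}{\gh}\leq\sum_i\frac{P_i}{g_i}. \label{eq:harm}
\end{equation}

Schmidt mode $j$ of a source contains $n$ pairs with probability $(1-y_j)y_j^n$. The probability that $k_j$ of its idlers arrive and $l_j$ are lost is
\begin{equation}
(1-y_j){k_j+l_j\choose l_j}(\eta y_j)^{k_j}(qy_j)^{l_j}. \label{eq:nb}
\end{equation}
The photon numbers in the signal and loss modes determine the pattern $k$ of arriving idlers. Hence only the diagonal elements $\langle k|\Pi|k\rangle$ affect the signal statistics. We can label the components in (\ref{eq:harm}) by the selected source and by $k$.

Given $k$, the $l_j$ are independent negative binomial variables with means $(k_j+1)U_j$, where $U_j=qy_j/(1-qy_j)$. For the selected source put $K=\sum_jk_j$, $l=\sum_jl_j$ and $U=\sum_jU_j$. Then $\av{l}\geq U$ and $\av{l(l-1)}\geq\av{l}^2$. Before its own loss, which does not change $g_i$, the signal has $K+l$ photons.

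For $K=0$ this gives $g_i\geq1$. For $K\geq2$ it gives $g_i\geq1-1/\av{K+l}\geq1/2$. For $K=1$ we have
\begin{equation}
\frac{1}{g_i}\leq\frac{(1+\av{l})^2}{\av{l}^2+2\av{l}}\leq1+\frac{1}{2U}.
\end{equation}
Summing (\ref{eq:nb}) over $l_j$ shows that $\mathrm{Prob}(K=1)=\mathrm{Prob}(K=0)\,\eta U/q\leq\eta U/q$ for each source. Equation (\ref{eq:harm}) therefore yields $P/\gh\leq2P+N\eta/(2q)$, which is (\ref{eq:linear}).

\section{Normal modes of the undetected light}\label{apdx:modes}
Write $\sqrt\tau=\tanh\xi$. For independent thermal modes $A$ and $B$, (\ref{eq:bog}) gives
\begin{eqnarray}
\av{f^\dagger f}+\av{b^\dagger b}+1=(n_A+n_B+1)\cosh2\xi,\nonumber\\
2\av{fb}=(n_A+n_B+1)\sinh2\xi,\nonumber\\
\av{f^\dagger f}-\av{b^\dagger b}=n_A-n_B.\nonumber
\end{eqnarray}
These match the moments of $\rho$ if $n_A+n_B+1=Z$, $\cosh2\xi=Y/Z$ and $n_A-n_B=\Delta\equiv(p-q)\bar n$. This is the value of $\tau$ in (\ref{eq:tau}). All other second moments vanish in both Gaussian states, so the states are equal.

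Next, $Y+Y'=2(1+\bar n)$ implies $Y'^2-Z^2=4t\eta\bar n(\bar n+1)>0$, so that $0<\tau'<1$. With $X=Y-2pq\bar n$, direct expansion gives
\begin{equation}
Z^2+1-\Delta^2=2X,\qquad YY'+Z^2=X(Y+Y').
\end{equation}
Equation (\ref{eq:product}) follows:
\begin{equation}
\fl \nu_A\nu_B=\frac{(Z-1)^2-\Delta^2}{(Z+1)^2-\Delta^2}=\frac{X-Z}{X+Z}=\frac{YY'+Z^2-Z(Y+Y')}{YY'+Z^2+Z(Y+Y')}=\tau\tau'.
\end{equation}

\section{Statistics of the two receivers}\label{apdx:LO}
The zeros of $L_m^{(3/2)}$ are positive and sum to $m(m+3/2)$. Hence
\begin{equation}
\sum_jx_j=0,\qquad\sum_jx_j^2=(M-1)(M+2). \label{eq:zeros}
\end{equation}
For fixed $x$, the integrand of (\ref{eq:line}) splits into $\exp(\sqrt{\mu}\,xf^\dagger)\ket{0}$ and a measured part. The latter is $\rme^{\lambda tx^2/2}$ times a normalized coherent state of amplitude $\sqrt{\lambda t}\,x$.

For the static receiver, the amplitude of the herald is
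\begin{equation}
\fl \rme^{\lambda tx^2/2}\prod_{j=1}^M\sqrt{\frac{\lambda t}{M}}\,(x-x_j)\,\rme^{-\lambda t(x-x_j)^2/2M}=\left(\frac{\lambda t}{M}\right)^{M/2}\rme^{-\lambda t\sum_jx_j^2/2M}\,u(x). \label{eq:ampS}
\end{equation}
For the adaptive receiver, a record of counts $v_1<\ldots<v_M<t_1$ fixes the function $z$. Because $\int z\,\rmd v=0$, its amplitude density is
\begin{equation}
\fl \rme^{\lambda tx^2/2}\,\lambda^{M/2}u(x)\,\rme^{-\frac{\lambda}{2}\int(x-z)^2\rmd v}=\lambda^{M/2}\,\rme^{-\frac{\lambda}{2}\int z^2\rmd v}\,u(x). \label{eq:ampA}
\end{equation}
Every accepted record thus prepares the same vector $\ket{\psi}=\mathrm{E}[u(x)\exp(\sqrt\mu\,xf^\dagger)]\ket{0}$, up to a factor.

\textit{Autocorrelation.} The number amplitudes are $\psi_n=\mu^{n/2}\,\mathrm{E}[u(x)x^n]/\sqrt{n!}$. They vanish for even $n$. For odd $n$ we substitute $y=x^2/2$, insert the Rodrigues formula
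\[
m!\,y^{3/2}\rme^{-y}L_m^{(3/2)}(y)=\frac{\rmd^m}{\rmd y^m}\left(y^{m+3/2}\rme^{-y}\right)
\]
and integrate by parts $m$ times. The boundary terms vanish, and
\begin{equation}
\mathrm{E}[u(x)x^{2k+1}]=2^m(2k+1)!!\,(k-1)(k-2)\cdots(k-m).
\end{equation}
This is zero for $1\leq k\leq m$. Furthermore $|\psi_1|^2=\mu(2^mm!)^2$, and for $k>m$
\begin{equation}
w_k\equiv\left|\frac{\psi_{2k+1}}{\psi_1}\right|^2=\mu^{2k}\,\frac{(2k+1)!!}{(2k)!!}{k-1\choose m}^2. \label{eq:w}
\end{equation}
The mean photon number of $f$ is at least one, so $\gh\leq\sum_{k>m}2k(2k+1)w_k$. We use $(2k+1)!!/(2k)!!\leq k+1$ and $2k(2k+1)\leq3k^2(k+1)$, and bound a sum of squares by the square of the sum:
\begin{equation}
\fl \gh\leq3\left[\sum_{k>m}k(k+1){k-1\choose m}\mu^k\right]^2=3\left[\frac{(m+1)(m+2)\,\mu^{m+1}}{(1-\mu)^{m+3}}\right]^2 .
\end{equation}
The last step uses $k(k+1){k-1\choose m}=(m+1)(m+2){k+1\choose m+2}$. This is the first bound in (\ref{eq:LO}).

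\textit{Heralding probability.} We have $\|\psi\|^2\geq|\psi_1|^2\geq\mu M!/(m+1)$. For the static receiver, (\ref{eq:zeros}), (\ref{eq:ampS}) and $M!\geq(M/\rme)^M$ give
\begin{equation}
\fl P=\sqrt{1-\lambda^2}\,\|\psi\|^2\left(\frac{\lambda t}{M}\right)^M\rme^{-\lambda t(M-1)(M+2)/M}\geq\sqrt{1-\lambda^2}\,\frac{\mu\,\rme^{-\lambda t}}{m+1}\,\beta_{\rm static}^M . \label{eq:PS}
\end{equation}
For $M=3$ and $\lambda\to0$, (\ref{eq:w}) and (\ref{eq:PS}) reduce to $\gh\simeq75\mu^4/2$ and $P\simeq4\mu(\lambda t/3)^3$. Their ratio is the value quoted in section~\ref{sec:LO}.

For the adaptive receiver, let $d_j=v_j-v_{j-1}$ with $v_0=0$. Then
\begin{equation}
\int z^2\,\rmd v=\sum_jx_j^2d_j+\frac{(\sum_jx_jd_j)^2}{t-t_1}.
\end{equation}
The records fill a simplex of volume $t_1^M/M!$. On it, $d_j$ has the average $t_1/(M+1)$, and $d_id_j$ has the average $t_1^2(1+\delta_{ij})/[(M+1)(M+2)]$. By (\ref{eq:zeros}), the average of $\int z^2\rmd v$ is at most $Mt_1+t_1^2/(t-t_1)$. We integrate the squared prefactor of $u(x)$ in (\ref{eq:ampA}) over the simplex and apply Jensen's inequality:
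\begin{equation}
P\geq\sqrt{1-\lambda^2}\,\frac{\mu\,\rme^{-\lambda t_1^2/(t-t_1)}}{m+1}\,\beta_{\rm adaptive}^M .
\end{equation}
This completes the proof of (\ref{eq:LO}).

\section{Squeezing and temperature of an attenuated squeezed vacuum}\label{apdx:lemma}
A squeezed vacuum with parameter $r>0$, attenuated to the fraction $1-\eta$, has the quadrature variances $V_\pm=\eta+(1-\eta)\rme^{\pm2r}$ in vacuum units. They satisfy
\begin{equation}
V_+V_--1=\eta\,(V_++V_--2). \label{eq:V}
\end{equation}
As a squeezed thermal state it has $V_\pm=\rme^{\pm2\xi}(1+\nu)/(1-\nu)$. Put $\nu=\rme^{-2y}$ and $\tanh\xi=\rme^{-2z}$. Then $V_+=\coth y\coth z$ and $V_-=\coth y\tanh z$, and $V_-<1$ implies $0<z<y$. Equation (\ref{eq:V}) becomes
\begin{equation}
\frac{1}{\sinh^2y}=2\eta\,\frac{\cosh(2z-y)}{\sinh y\,\sinh2z}.
\end{equation}
With $2\sinh y\cosh(2z-y)=\sinh2z+\sinh(2y-2z)$ this reads
\begin{equation}
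\frac{\eta}{1-\eta}=\frac{\sinh2z}{\sinh(2y-2z)}.
\end{equation}
The function $\sinh(x)/x$ is increasing. If $z>y/2$, the right-hand side therefore exceeds $z/(y-z)$, so that $z/y<\eta$. In all cases $z/y\leq\max\{\eta,1/2\}<\theta$, which is (\ref{eq:lemma}).

\section*{References}
\begin{thebibliography}{99}
\bibitem{Simon2007} Simon C, de Riedmatten H, Afzelius M, Sangouard N, Zbinden H and Gisin N 2007 \textit{Phys. Rev. Lett.} \textbf{98} 190503
\bibitem{Rielander2016} Riel\"ander D, Lenhard A, Mazzera M and de Riedmatten H 2016 Cavity enhanced telecom heralded single photons for spin-wave solid state quantum memories, arXiv:1608.08943
\bibitem{Seri2017} Seri A \textit{et al} 2017 \textit{Phys. Rev. X} \textbf{7} 021028
\bibitem{Rodriguez2026} Rodr\'iguez-Moldes A E, Appas F, H\"anni J, Rakonjac J V, Grandi S and de Riedmatten H 2026 arXiv:2609.02579
\bibitem{Barcons2026} Barcons Planas X, Chrzanowski H M and Wolters J 2026 arXiv:2602.04646
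\bibitem{Christ2012} Christ A and Silberhorn C 2012 \textit{Phys. Rev. A} \textbf{85} 023829
\bibitem{Sempere2021} Sempere-Llagostera S, Thekkadath G S, Patel R B, Kolthammer W S and Walmsley I A 2021 arXiv:2111.15308
\bibitem{Davis2021} Davis S I \textit{et al} 2021 arXiv:2112.11430
\bibitem{Stasi2022} Stasi L, Caspar P, Brydges T, Zbinden H, Bussi\`eres F and Thew R 2022 arXiv:2210.16005
\bibitem{Migdall2002} Migdall A L, Branning D and Castelletto S 2002 \textit{Phys. Rev. A} \textbf{66} 053805
\bibitem{Kaneda2019} Kaneda F and Kwiat P G 2019 \textit{Sci. Adv.} \textbf{5} eaaw8586
\bibitem{Motamedi2025} Motamedi A, Yao Y, Nielsen K, Chabaud U, Bourassa J E, Alexander R N and Miatto F 2025 arXiv:2504.10455
\bibitem{Fiurasek2025} Fiur\'a\v{s}ek J 2025 arXiv:2510.01951
\bibitem{Kuchar2026} Kucha\v{r} V and Fiur\'a\v{s}ek J 2026 arXiv:2611.36011
\bibitem{HJW1993} Hughston L P, Jozsa R and Wootters W K 1993 \textit{Phys. Lett. A} \textbf{183} 14
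\bibitem{Micuda2012} Mi\v{c}uda M \textit{et al} 2012 \textit{Phys. Rev. Lett.} \textbf{109} 180503
\bibitem{Vollmer2014} Vollmer C E \textit{et al} 2014 \textit{Phys. Rev. Lett.} \textbf{112} 073602
\bibitem{Janszky1990} Janszky J and Vinogradov A V 1990 \textit{Phys. Rev. Lett.} \textbf{64} 2771
\bibitem{Fiurasek2005} Fiur\'a\v{s}ek J, Garc\'ia-Patr\'on R and Cerf N J 2005 \textit{Phys. Rev. A} \textbf{72} 033822
\bibitem{Dolinar1973} Dolinar S J 1973 \textit{MIT Research Laboratory of Electronics Quarterly Progress Report} \textbf{111} 115
\bibitem{Weedbrook2012} Weedbrook C \textit{et al} 2012 \textit{Rev. Mod. Phys.} \textbf{84} 621
\end{thebibliography}

\end{document}
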